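# Phase Diagram of Long-Distance Entanglement in Spin-1/2 XX Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where two distant spins of the infinite XX chain are entangled in the field–temperature plane. At zero temperature we prove, for every distance $m\ge2$, that entanglement sets in at a single critical entangled-field $h_m$. For all sufficiently large $m$ we obtain the whole phase diagram. There is one critical temperature, which increases strictly with the field and decreases strictly with the distance. After rescaling, the phase boundaries converge uniformly to one curve, determined by the density matrix of the impenetrable Bose gas. In particular $1-h_m/h_c\sim x_*^2/2m^2$ with $1.53<x_*<1.54$, which disproves a formula proposed for $h_m$.

## I. INTRODUCTION

Two spins in a chain can be strongly correlated without being entangled. In the transverse Ising chain, pair entanglement has short range even at the critical point [1,2]. The isotropic XY, or XX, chain [3] behaves differently, because a magnetic field can entangle spins at any distance.

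At zero temperature the range of the concurrence diverges as $(h_c-h)^{-1/2}$ near the saturation field $h_c$. This exponent was obtained from long-distance asymptotics [4,5] and from a truncated expansion in $h_c-h$ [6]. At the edge of the range, the distance is comparable to the spacing between reversed spins, so neither approximation fixes the amplitude.

At positive temperature the entanglement range of a spin chain is always finite [7]. The closest result to ours is due to Canosa and Rossignoli [8]. They showed that sufficiently cold XX chains remain entangled at every field above $h_c$. They also showed that the limit temperature tends, at infinite field, to the root $T_m^*$ of

$$\sqrt2\,I_m(J/T)=I_0(J/T),\qquad T_m^*\sim J\ln2/m^2, \tag{1}$$

where $I_m$ is the modified Bessel function. At finite fields they computed the boundary numerically, and found that it need not be monotonic in finite rings.

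Khastehdel Fumani, Nemati, Mahdavifar and Darooneh [9] studied $m=2,3,4$ in the infinite chain. They found a critical entangled-field and proposed the general formula

$$h_m=\frac{(m-1)^2}{(m-1)^2+1}\,h_c . \tag{2}$$

They also reported that entanglement spreads step by step on cooling, that the critical temperature is largest at $h_c$, and that there are two critical temperatures above $h_c$.

Here we prove that the critical entangled-field exists and is unique for every $m\ge2$ (Theorem 1). We then determine the phase diagram for all large $m$ (Theorem 2). At these distances the step-by-step spreading holds, while Eq. (2), the maximum at $h_c$ and the second critical temperature do not. All decimal constants below come from elementary expressions.

Section II introduces the model. Section III treats the ground state and then positive temperatures. Section IV summarizes the results.

## II. THE MODEL

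The Hamiltonian is

$$\mathcal H=J\sum_j\left(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y\right)-h\sum_jS_j^z .$$

We set $J=k_B=1$, so that $h_c=1$, and take $h\ge0$. At $T=0$ we take $h<1$, since otherwise the state is a product.

Rotating every second spin reverses the sign of the exchange without changing the entanglement. The Jordan–Wigner transformation, with $n_j=a_j^\dagger a_j=\frac12-S_j^z$, then gives free fermions with

$$g_j=\langle a_0^\dagger a_j\rangle=\frac1\pi\int_0^\pi f(k)\cos jk\,dk,\qquad f(k)=\frac1{1+e^{(h-\cos k)/T}} .$$

We write $n=g_0\le\frac12$, $g=g_m$ and $\operatorname{sinc}x=\sin x/x$. Since $f$ decreases on $[0,\pi]$, it is an average of Fermi seas. Hence

$$|g|\le\frac{f(0)}{\pi m},\qquad \frac gn\ge\min\operatorname{sinc}>-0.22,\qquad 0\le g_1\le\frac{\sin\pi n}{\pi}. \tag{3}$$

The variance of the particle number on $l$ consecutive sites is

$$V_l=ln-\sum_{|j|<l}(l-|j|)g_j^2 .$$

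It increases with $l$, by Bessel's inequality, and it is at least $ln(1-ln)$. Choosing $ln$ closest to $\frac12$ gives

$$V_m\ge(1-n^2)/4\qquad\text{if } mn\ge\tfrac12 . \tag{4}$$

## III. THERMAL ENTANGLEMENT

### A. Entanglement criterion

Let $\sigma=\prod_{0<j<m}(1-2n_j)$ and $Z=\langle a_0^\dagger\sigma a_m\rangle$. We have $Z\ge0$, because $e^{-\mathcal H/T}$ has nonnegative entries after the rotation. The concurrence [10] of spins $0$ and $m$ is [8,9]

$$C_m=2\max\Big\{0,\;Z-\sqrt{(n^2-g^2)\big((1-n)^2-g^2\big)}\Big\}.$$

With $P=n(1-n)+g^2$, the radicand equals $P^2-g^2$. Therefore

$$C_m>0\iff\Phi_m:=u^2+v^2>1,\qquad u=g/P,\quad v=Z/P .$$

The fermionic state of the sites $0,\dots,m$ factorizes into sectors that are even and odd under $j\to m-j$. The end modes $a_\pm=(a_0\pm a_m)/\sqrt2$ have occupations $p_\pm=n\pm g$. Define

$$K=(g_{i-j})_{0<i,j<m},\qquad b^\pm_j=(g_j\pm g_{m-j})/\sqrt2 .$$

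With probability $p_+(1-p_-)=P+g$, only the even end mode is occupied. With probability $p_-(1-p_+)=P-g$, only the odd one is. By Wick's theorem, these outcomes leave the inner sites in Gaussian states with correlation matrices

$$K_e=K-\frac{b^+b^{+T}}{p_+}+\frac{b^-b^{-T}}{1-p_-},\qquad K_o=K+\frac{b^+b^{+T}}{1-p_+}-\frac{b^-b^{-T}}{p_-}.$$

The conditional averages of $\sigma$ are $\Theta_{e,o}=\det(1-2K_{e,o})$. Since $a_0^\dagger a_m+a_m^\dagger a_0=a_+^\dagger a_+-a_-^\dagger a_-$, we obtain

$$2v=(1+u)\Theta_e-(1-u)\Theta_o . \tag{5}$$

The full correlation matrix lies between $0$ and $1$, so $|b^\pm|^2\le p_\pm(1-p_\pm)$.

**Lemma 1.** *Let $W=(V_m-V_1)/(1-n-|g|)$. At every field and temperature,*

$$v\le u+(1-u)\operatorname{tr}K_o,\qquad v\le1-\tfrac12(1-|u|)\left(1-e^{-2W}\right).$$

*Proof.* The first bound follows from Eq. (5), $\Theta_e\le1$ and $\Theta_o\ge1-2\operatorname{tr}K_o$.

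For the second, put $U(K)=\operatorname{tr}K(1-K)$, so that $|\det(1-2K)|\le e^{-2U(K)}$. The function $1-e^{-2U}$ is concave and subadditive. Thus Eq. (5) gives the claim with $W$ replaced by

$$W'=\frac{(P+g)U(K_e)+(P-g)U(K_o)}{P-|g|}.$$

Let $U_\pm^1$ and $U_\pm^0$ be the contributions of the two sectors when $a_\pm$ is occupied or empty. Then $U(K_e)=U_+^1+U_-^0$ and $U(K_o)=U_+^0+U_-^1$. All of $p_\pm$ and $1-p_\pm$ are at least $n-|g|$. The numerator of $W'$ is therefore at least $n-|g|$ times

$$\sum_\pm\left[p_\pm U_\pm^1+(1-p_\pm)U^0_\pm\right]=V_{m-1}-\sum_\pm\frac{|b^\pm|^4}{p_\pm(1-p_\pm)}\ge V_{m-1}-2\sum_{j=1}^{m-1}g_j^2=V_m-V_1 .$$

Finally, $P-|g|=(n-|g|)(1-n-|g|)$, so $W'\ge W$. ∎

Define

$$\Lambda(u)=\frac{1-\sqrt{1-u^2}}{1-u},\qquad\omega(u)=-\tfrac12\ln[1-2\Lambda(u)]\quad(0\le u<\tfrac35).$$

Both power series start at $u^2$ and have nonnegative coefficients. Lemma 1 gives

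$$\Phi_m<1\quad\text{if}\quad\operatorname{tr}K_o<1-\Lambda(u)\quad\text{or}\quad W>\omega(|u|). \tag{6}$$

### B. Zero temperature

**Theorem 1.** *For every $m\ge2$ there is a field $h_m\in(\cos(2.39/m),1)$ such that, at $T=0$, $C_m>0$ exactly when $h_m<h<1$.*

*Proof.* Put $k_F=\pi n=\arccos h$ and $x=mk_F$. Then $g=\sin x/\pi m$ and $|u|(1-n)\le|\operatorname{sinc}x|$.

*Step 1: $\Phi_m<1$ for $x>\pi$.* In this case $m\ge3$. We claim that $V_m-V_1>0.094$.

For $n<1/6$ the claim follows from Eq. (4). For $n\ge1/6$ we use

$$V_3-V_1=2n(1-n)-4g_1^2-2g_2^2 .$$

Its second derivative in $k_F$ is $-8\pi^{-2}\cos2k_F(1+\cos2k_F)$. It is thus concave below $\pi/4$ and convex above, and it is stationary at $\pi/2$. Its minimum on $[\pi/6,\pi/2]$ lies at an endpoint. The endpoint values are $0.138\ldots$ and $\frac12-4/\pi^2>0.094$, which proves the claim.

Since $|g|\ge|u|n(1-n)$, Eq. (6) applies as soon as

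$$\omega(|u|)(1-n)(1-n|u|)<0.094 .$$

We have $|u|(1-n)\le0.218$, and $\omega(u)/u$ increases. If $|u|\le0.4$, the left side is at most $0.218\,\omega(0.4)/0.4<0.089$. Otherwise $|u|\le0.436$ and $n\ge0.455$, and it is at most $0.818\times0.218\,\omega(0.436)/0.436<0.090$.

*Step 2: $\Phi_m<1$ for $x\le\pi$ and $u\le0.48$.* With $y_j=m/2-j$,

$$b_j^+=\frac{\sqrt2}\pi\int_0^{k_F}\cos\frac{mk}2\cos ky_j\,dk,\qquad b_j^-=\frac{\sqrt2}\pi\int_0^{k_F}\sin\frac{mk}2\sin ky_j\,dk .$$

Hence $0\le b_j^+\le2\sqrt2\sin(x/2)/\pi m$. Since $(1-\cos x)/x<\pi/4$, this gives $|b^+|^2<n(m-1)/m$. Also $p_+\le1/m$, so

$$\operatorname{tr}K_o<mn=x/\pi .$$

The product formula for $\sin(\pi-x)$ gives

$$u\le\frac{\sin x}{x(1-x/2\pi)}\le2(1-x/\pi).$$

For $0\le u\le0.48$ we have $\Lambda(u)\le u/2$. Thus $\operatorname{tr}K_o<1-\Lambda(u)$, and Eq. (6) applies.

*Step 3: every crossing has the same direction.* By Steps 1 and 2, a point with $\Phi_m=1$ has $u>0.48$ and $x<2.39$. It therefore has

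$$t:=\sqrt{(1-u)/(1+u)}<0.593 .$$

By Eq. (5), the pair is entangled exactly when $G:=\Theta_e/t-t\Theta_o>2$. Let a prime denote $d/dn$. At $G=2$,

$$G'=-2(1+t\Theta_o)(\ln t)'+\Theta_e'/t-t\Theta_o' . \tag{7}$$

Differentiation gives $K_o'=\mathbf c\mathbf c^T+\mathbf d\mathbf d^T$, where

$$c_j=\cos k_Fy_j+\frac{\sqrt2\,b_j^+\cos(x/2)}{1-p_+},\qquad d_j=\sin k_Fy_j-\frac{\sqrt2\,b_j^-\sin(x/2)}{p_-}.$$

The matrix $K_e'$ has the same form, with denominators $-p_+$ and $p_--1$. Both derivatives are positive semidefinite.

At the crossing, $\Theta_e=2t+t^2\Theta_o>0$ and $\operatorname{tr}K_e\le mn<1$. So all eigenvalues of $K_e$ are below $\frac12$, and $\Theta_e'\le0$.

The adjugate of $1-2K_o$ has norm at most one, so $-\Theta_o'\le2\operatorname{tr}K_o'$. Put

$$\kappa=\frac{1-p_-}{1-p_+}=1+\frac{2g}{1-p_+}\le1+\frac2{\pi(m-1)} .$$

The second term of $c_j$ lies in $[0,\kappa-1]$. For $y_j\ge0$ the ratio $\sin ky_j/\sin(mk/2)$ increases with $k$, so $|d_j|\le|\sin k_Fy_j|$. Therefore

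$$\operatorname{tr}K_o'\le(m-1)\kappa^2\le1.34\,m .$$

Next, $t^2=p_-(1-p_+)/[p_+(1-p_-)]$ gives

$$2(\ln t)'=\frac{\pi m(\alpha_--\kappa\alpha_+)}{1-p_-},\qquad\alpha_\pm=\frac{1\pm\cos x}{x\pm\sin x}.$$

We have $\kappa<1.637$ and $\Theta_o\ge1-2x/\pi$. Equation (7) thus gives $G'<0$ provided that

$$\min\{1,\,1+0.593(1-2x/\pi)\}\,(\alpha_--1.637\alpha_+)>0.51 .$$

For $x\le1.5$, the bounds $x\alpha_-\ge3\operatorname{sinc}^2(x/2)$ and $x\alpha_+\le1$ make the left side larger than $0.56$. Both $\alpha_\pm$ decrease on $(0,\pi)$. Inserting the least favorable endpoint in each term gives the lower bounds $0.60$, $0.61$ and $0.52$ on $[1.5,1.9]$, $[1.9,2.15]$ and $[2.15,2.39]$.

Finally, $G\to\infty$ as $n\to0$, while $G<2$ at $n=\frac12$. There is exactly one crossing. ∎

For $m=2$ and $h=\frac12$ we have $g=\sqrt3/4\pi$ and

$$Z^2+g^2-P^2=63g^4+\tfrac{16}3g^3+\tfrac23g^2-\tfrac4{81}\approx-1.5\times10^{-5}.$$

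So $h_2>\frac12$, and Eq. (2) is not exact even there.

### C. Large distances

We introduce the scaled variables

$$\mu=m^2(1-h),\qquad\tau=m^2T,\qquad\eta=\mu/\tau,\qquad z=e^\eta,$$

and the scaled Fermi function

$$F(y)=\frac1{1+e^\xi},\qquad\xi=\frac{y^2/2-\mu}\tau,\qquad\nu=\frac1\pi\int_0^\infty F\,dy .$$

From now on $\langle\cdot\rangle$ is the average over $y>0$ with density $F/\pi\nu$. Put

$$s(w)=\langle\cos wy\rangle,\qquad s=s(1),\qquad q=\langle y^2\rangle .$$

The normalized density matrix of impenetrable bosons is given by Lenard's series [11],

$$\rho=s+\sum_{l\ge1}(2\nu)^lA_l,\qquad A_l=\int_{0<w_1<\dots<w_l<1}\det\big[s(w_{i-1}-w_j)\big]_{i,j=1}^{l+1}\,d^lw, \tag{8}$$

where $w_0=0$ and $w_{l+1}=1$. We define

$$\Phi=s^2+\rho^2 .$$

We use the coordinates $(z,\tau)$ for $\mu\le0$ and $(\mu,\tau^2)$ for $\mu\ge0$. We include the edges $z=0$ (infinite field) and $\tau=0$ (ground state). The sets $c\le\max(\mu,\tau)\le C$, with $c>0$, are then compact.

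**Theorem 2.** *The equation $\Phi=1$ defines a curve $\tau_c(\mu)$ that decreases strictly from $\ln2$ at $\mu=-\infty$ to zero at $\mu=x_*^2/2$, where $1.53<x_*<1.54$. Extend it by zero for larger $\mu$. There is an $m_0$ such that the following hold for all $m\ge m_0$.*

*(a) For $T>0$, $C_m>0$ exactly when $T<T_m(h)$. The function $T_m$ vanishes for $h\le h_m$, is continuous and strictly increasing for $h\ge h_m$, and tends to $T_m^*$ as $h\to\infty$.*

*(b) We have $h_{m+1}>h_m$, and $T_{m+1}(h)<T_m(h)$ for $h>h_m$.*

*(c) Uniformly in $h\ge0$,*

$$[m^2T_m(h)]^2=\tau_c\big(m^2(1-h)\big)^2+O(1/m).$$

*(d) With the constant $c_*$ of Eq. (20),*

$$1-h_m=\frac{x_*^2}{2m^2}\Big[1+\frac{2c_*}m+O(m^{-2})\Big].$$

We first relate $\Phi_m$ to $\Phi$ and exclude entanglement outside the scaling region.

**Lemma 2.** *On each of the compact sets above, $\Phi_m\to\Phi$ in $C^1$, and*

$$\Phi_m=\Phi\,[1-\nu(1-s^2)/m]^{-2}+O(m^{-2}). \tag{9}$$

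*Proof.* We first show that $mn-\nu$ and $g_j/n-s(j/m)$ are $O(m^{-2})$, together with their first derivatives, uniformly in $j\le m$.

With $y=mk$, the scaled kinetic energy is $m^2(1-\cos(y/m))=y^2/2+O(y^4/m^2)$, and it is at least $2y^2/\pi^2$. Away from $\tau=0$, the claim follows by Gaussian domination. At $z=0$ one first divides the Fermi function by $z$.

Near $\tau=0$, write $mg_j$ as the average of its ground-state value at chemical potential $E=\mu+\tau\zeta$, where $\zeta$ has the logistic law. The ground-state values converge at rate $m^{-2}$, with all derivatives, on compact subsets of $E>0$. Their error is $O(m^{-2}(1+|E|)^{3/2})$ everywhere. Since $\zeta$ is symmetric, the $\tau^2$-derivative of the average is controlled by the second $E$-derivative near $\mu$. The remaining values of $E$ have weight exponentially small in $1/\tau$.

Expanding $\sigma$ and applying Wick's theorem gives

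$$Z=\sum_{l\ge0}2^l\sum_{0<j_1<\dots<j_l<m}\det[g_{j_{a-1}-j_b}]_{a,b=1}^{l+1},\qquad j_0=0,\quad j_{l+1}=m.$$

After division by $n$, these are Riemann sums for Eq. (8). The integrands are smooth and vanish on the boundary of the simplex, where two rows or two columns coincide. Piecewise linear interpolation on the standard triangulation therefore gives errors $O(m^{-2})$.

Hadamard's inequality and the volume $1/l!$ make the terms, their derivatives and these errors summable in $l$. The lemma follows from $P/n=1-n(1-g^2/n^2)$. ∎

**Lemma 3.** *Suppose that $m\to\infty$ and $\liminf\Phi_m\ge1$ along a sequence of parameters. Then $n\to0$, $\liminf g/n>0.58$, and $\mu$ and $\tau$ are bounded above.*

*Proof.* Pass to a subsequence on which $n$, $mn$ and $g/n$ have limits, possibly infinite for $mn$.

If $\lim n>0$, then $u\to0$, while Eq. (3) gives

$$W\ge V_2-V_1\ge(1-8/\pi^2)\,n(1-n).$$

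This contradicts Lemma 1. Hence $n\to0$, and $u$ has the same limit $s_\infty$ as $g/n$. Write $\nu_\infty=\lim mn$. By Eq. (3), $|s_\infty|\le1/\pi\nu_\infty$.

If $\nu_\infty\ge0.72$, then $|s_\infty|<0.443$. Equation (4) gives $\liminf W\ge\frac14>\omega(0.443)$, which is again a contradiction.

So $\nu_\infty<0.72$. Since $\operatorname{tr}K_o\le(m-1)n+p_+$, Lemma 1 requires $\nu_\infty+\Lambda(s_\infty)\ge1$. This fails for $-0.22\le s_\infty\le0.5$, where $\Lambda<0.27$. It also fails on $[0.5,0.58]$, where the convex function $1/\pi s+\Lambda(s)$ is below $0.991$ at both ends.

Since $mn$ is bounded and $f\ge\frac12$ for $mk\le\sqrt{2\mu}$ when $\mu>0$, the variable $\mu$ is bounded above. Finally, $f(k)\ge f(0)e^{-k^2/2T}$ and Eq. (3) give

$$n/g\ge\int_0^{\pi m}e^{-y^2/2\tau}dy,$$

which bounds $\tau$. ∎

### D. Monotonicity of the scaling function

Adding particles reduces $s$, but it increases the string correction $\rho-s$. We must show that the first effect always wins on the phase boundary.

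Let $\delta$ be one of the variations $\partial_\mu$, $\tau\partial_\tau$ or $D=2\mu\partial_\mu+2\tau\partial_\tau$. We consider $\tau\partial_\tau$ only for $\mu\ge0$. For a smooth even function $H$ with $H(0)=0$, put $\hat H=(H/y)'$.

**Lemma 4.** *We have $\langle y^4\rangle\le3q^2$. For each variation there is a weight $\chi\ge0$ with $\delta\langle H\rangle=\langle\hat H\chi\rangle$, and $\delta q=\langle\chi\rangle>0$. The ratio $\lambda=\langle y^2\chi\rangle/\langle\chi\rangle$ satisfies*

$$\lambda\le2q,\qquad\delta\nu\le1.187\,q^{-1/2}\,\delta q\qquad\text{for }\partial_\mu, \tag{10}$$

$$\lambda\le4q,\qquad\delta\nu\le\nu\,\delta q/2q\qquad\text{for }D\text{ and }\tau\partial_\tau. \tag{11}$$

*Proof.* Put $L=-\ln(1-F)$ and $M=L/F=L/(1-e^{-L})$. As a function of $L$, $M$ is convex and increasing, with slope below one. Let $L_0$ and $M_0$ be the values at $y=0$.

Since $dL/dy=-yF/\tau$, integration by parts gives

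$$\int HF\,dy=\tau\int\hat HL\,dy . \tag{12}$$

Define

$$r_0=1/\langle1-F\rangle,\qquad r_1=\langle M\rangle=q/\tau,\qquad r_2=\langle y^2M\rangle/q .$$

Because $M\ge1$ decreases with $y$, we have $1\le r_2\le r_1$. Thus $\langle y^4\rangle=3\tau qr_2\le3q^2$.

Differentiating Eq. (12) gives the weights

$$\chi_\mu=1-M/r_0,\qquad\chi_D=y^2+\tau M,\qquad\chi_\tau=\tfrac12\chi_D-\mu\chi_\mu=\tau[(1-\gamma)M+\xi].$$

Here $\gamma=\tau\partial_\tau\ln\nu=\frac12-\eta/r_0$.

*Three auxiliary estimates.* The variable $L$ has density proportional to $1/y$ on $(0,L_0)$. The function $y^2$ is convex in $L$ and vanishes at $L_0$, so $\sqrt{L_0-L}/y$ increases with $L$. Hence $\bar L=\langle L\rangle\ge\frac23L_0$.

The density of $L$ increases. Its difference from the uniform density on $(0,2\bar L)$ therefore has the sign pattern $-,+,-$. The means agree, so convex functions have larger averages under the uniform law (the cut criterion [12]). We apply this to $e^{-L}$ and to $M$, and also use Jensen's inequality:

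$$r_0\ge M(2\bar L)\ge M_0,\qquad M(\tfrac23L_0)\le r_1\le\frac{1+M(2\bar L)}2\le\frac{1+r_0}2 . \tag{13}$$

Next, the moments $\int y^jF(1-F)\,dy$ are log-convex in $j$. For $j=0,\dots,4$ they equal $\pi\nu/r_0$, $\tau F(0)$, $\pi\nu\tau$, $2\tau^2L_0$ and $3\pi\nu\tau q$. Thus

$$r_0\le3r_1,\qquad r_0\le2M_0 . \tag{14}$$

Finally, the Cauchy–Schwarz inequality for $F$ and $(5q-y^2)_+$ gives the Hodges–Lehmann bound [13],

$$\langle F\rangle\ge\frac{6\pi\nu}{5\sqrt{5q}} . \tag{15}$$

*The variation $\partial_\mu$.* Equation (13) gives $\chi_\mu\ge0$ and

$$\delta q=1-\frac{r_1}{r_0}\ge\frac{\langle F\rangle}2,\qquad\lambda\le q\,\frac{r_0-1}{r_0-r_1}\le2q .$$

Also $\delta\nu=\nu r_1/qr_0\le\nu/q$. With Eq. (15), this proves Eq. (10).

*The variation $D$.* Here $\delta q=2q$, $\delta\nu=\nu$ and $\lambda=2\tau r_2\le2q$.

*The variation $\tau\partial_\tau$.* Let $\mathcal S=L+\xi F>0$ be the entropy per mode. Then $\chi_\tau=\tau(\mathcal S/F-\gamma M)$, which is positive if $\gamma\le0$. If $\gamma>0$, then $\chi_\tau$ increases with $\xi$, because $dM/d\xi\ge-1$. At $y=0$ it is at least $\tau(M_0-\eta)/2\ge0$, by Eq. (14).

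The formula $\chi_\tau=\frac12\chi_D-\mu\chi_\mu$ gives

$$\delta q=q-\mu(1-r_1/r_0),\qquad\langle y^2\chi_\tau\rangle\le q(q+\delta q).$$

By Eq. (14), $\delta q-2q\gamma=\mu(3r_1/r_0-1)\ge0$, which is the bound on $\delta\nu$. If $\mu\le q$, then $\delta q\ge q/3$ and hence $\lambda\le4q$.

Suppose now that $\mu>q$, that is, $\eta>r_1$. The function $M(\frac23L_0)-\eta$ decreases with $\eta$ and is positive at $\eta=1.7$. Equation (13) therefore forces both $\eta$ and $r_1$ above $1.7$.

Pairing $\xi$ with $-\xi$ shows that $\gamma$ is a positive multiple of

$$\int_{-\eta}^\infty\frac{\xi F(1-F)}{\sqrt{\xi+\eta}}\,d\xi\le e^{-\eta}\left[\frac{1+\eta}{\sqrt{2\eta}}-\frac{2\sqrt2\,\eta^{3/2}}{3(1+e^{-\eta})^2}\right]<0 .$$

So $\lambda$ is a weighted mean of $\langle y^2M\rangle/\langle M\rangle\le q$ and of the mean of $y^2=2\mu+2\tau\xi$ under $\mathcal S\,dy$.

The function $\mathcal S$ is even in $\xi$, has integral $\pi^2/3$, and is at most $(1+|\xi|)e^{-|\xi|}$. Dropping the decreasing Jacobian $(\xi+\eta)^{-1/2}$ can only raise the mean of $\xi$. This mean is thus at most

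$$\frac{(\eta^2+3\eta+3)e^{-\eta}}{\pi^2/3-(\eta+2)e^{-\eta}}<0.77 .$$

Finally, $\langle\mathcal S/F\rangle>0$ says that $2\mu<3q$. Hence $\lambda\le3q+1.54\,q/1.7<4q$. ∎

**Lemma 5.** *On the set $\Phi=1$, including its points on the edges, both partial derivatives of $\Phi$ are strictly negative in each coordinate system.*

*Proof. Step 1: the terms of Eq. (8).* Let $\Delta_i=w_i-w_{i-1}$. Subtract consecutive rows and consecutive columns of the determinant, and divide by the corresponding $\Delta_i$. This extracts the factor $\Delta_1\Delta_2^2\cdots\Delta_l^2\Delta_{l+1}$, whose integral is

$$B_l=2^{l-1}/(3l)! .$$

The remaining entries are inner products between two families of functions of $y$. Each family contains one exponential $e^{iwy}$, of norm one, and $l$ difference quotients, of norm at most $\sqrt q$. The Gram–Hadamard inequality gives

$$|A_l|\le q^lB_l . \tag{16}$$

If $q\le1$, it also bounds every cofactor by one.

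*Step 2: location of the boundary.* We have $s(w)=\mathbb E\operatorname{sinc}(wY)$, where $Y$ has density proportional to $-yF'(y)$. Its moments satisfy $\mathbb EY^2=3q$ and $\mathbb EY^4\le15q^2$.

For $0\le w\le1$, we have $\operatorname{sinc}y\le1-(wy)^2/6+(wy)^4/120$. Indeed, sinc decreases on $[0,\pi]$, and beyond $\pi$ it stays below the minimum $\frac16$ of this polynomial. Also $(1-\operatorname{sinc}y)/y^2$ decreases, by the Cusa–Huygens inequality $3\sin y\le y(2+\cos y)$. With $d=1-s$, we obtain

$$s\le1-\frac{w^2q}2+\frac{w^4q^2}8,\qquad1-\frac{qw^2}2\le s(w)\le1-dw^2 . \tag{17}$$

Suppose that $\Phi\ge1$. Lemmas 2 and 3 give $s>0.58$ and $\nu\le1/\pi s$, and Eq. (17) then gives $q\le1.2$. Moreover,

$$A_1=\int_0^1s(w)s(1-w)\,dw-s\le\frac d3+\frac{d^2}{30}.$$

With Eq. (16), this yields

$$\rho\le s+\frac2{\pi s}\Big(\frac d3+\frac{d^2}{30}\Big)+0.005 .$$

On $[0.58,0.635]$ the right side increases and stays below $0.767<\sqrt{1-0.635^2}$. So $s>0.635$.

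In a neighborhood of $\Phi=1$ we therefore have

$$s>0.635,\qquad s/\rho>0.82,\qquad\nu<0.502,\qquad q\le0.961 .$$

There Eq. (17) also gives $A_1\ge q/6-q^2/8\ge q/24$, while the terms with $l\ge2$ contribute at most $0.012q^2$ in absolute value to $\partial_\nu\rho$. Here $\partial_\nu$ is taken at fixed $s(\cdot)$. It follows that $\rho\ge s$ and

$$0\le\partial_\nu\rho\le\min\{0.346\,q,\;0.265\}. \tag{18}$$

*Step 3: the variation.* From Eq. (8),

$$\frac{\delta\Phi}{2\rho}=\Big(\frac s\rho+1-2\nu\Big)\delta s+4\nu\int_0^1s(1-w)\,\delta s(w)\,dw+\sum_{l\ge2}(2\nu)^l\delta A_l+\partial_\nu\rho\;\delta\nu .$$

For $H=1-\cos wy$ we have $\hat H=w^2\int_0^1t\cos(twy)\,dt$. Lemma 4 gives

$$w^2\Big(\frac12-\frac{\lambda w^2}8\Big)\delta q\le-\delta s(w)\le\frac{\delta q}2,\qquad\lambda<3.85 .$$

Applying it to $y\sin wy$ and $y^2\cos wy$ gives $|\delta s'(w)|\le\delta q$ and $|\delta s''(w)|\le\sqrt{1+\lambda}\,\delta q$.

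Up to signs, the matrix of Step 1 contains one value of $s$, $2l$ averages of $s'$ and $l^2$ averages of $s''$. Hence

$$|\delta A_l|\le B_l\left(\tfrac12+2l+l^2\sqrt{4.85}\right)\delta q,\qquad\sum_{l\ge2}(2\nu)^l|\delta A_l|\le0.15\,\nu^2\delta q .$$

Using $s(1-w)\ge1-(1-w)^2/2$ in the integral, we arrive at

$$-\frac{\delta\Phi}{2\rho\,\delta q}\ge(1.82-2\nu)\Big(\frac12-\frac\lambda8\Big)+\nu\Big(\frac{19}{30}-\frac\lambda{10}\Big)-0.15\nu^2-\partial_\nu\rho\,\frac{\delta\nu}{\delta q}. \tag{19}$$

Equation (18) gives $\partial_\nu\rho\le0.303\sqrt q$. For $\partial_\mu$, Eq. (10) then bounds the right side of Eq. (19) below by

$$0.095-0.067\nu-0.15\nu^2 .$$

For the other two variations, Eqs. (11) and (18) give the lower bound

$$0.034+0.037\nu-0.15\nu^2 .$$

Both expressions exceed $0.01$ for $0\le\nu\le0.502$. Thus $\delta\Phi\le-0.01\,\delta q$.

In the coordinates $(z,\tau)$ we have $z\partial_z=\tau\partial_\mu$ and $\tau\partial_\tau=D/2$. So all the coordinate derivatives are covered away from the edges. The inequality passes to the edges by continuity. It remains strict there, because

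$$q=\tau(1+2^{-3/2}z+\cdots)\ \text{ near }z=0,\qquad q=\frac{2\mu}3+\frac{\pi^2\tau^2}{9\mu}+\cdots\ \text{ near }\tau=0 .$$

This proves the lemma. ∎

### E. The phase diagram

*Proof of Theorem 2.* If $\max(\mu,\tau)\to0$, then $mn\to0$ and $g/n\to1$, so Eq. (5) gives $\Phi_m\to2$. Together with Lemma 3, this confines the solutions of $\Phi_m=1$ to a fixed compact set.

By Lemmas 2 and 5, for large $m$ both coordinate derivatives of $\Phi_m$ are negative at every solution. For $T>0$ this gives

$$\partial_h\Phi_m>0,\qquad\partial_T\Phi_m<0\qquad\text{whenever }\Phi_m=1 .$$

For $\mu\le0$, the second inequality uses $\tau\partial_\tau|_\mu=\tau\partial_\tau|_z+|\eta|z\partial_z$.

Fix $T>0$. There is at most one crossing on $0\le h\le\infty$, and $\Phi_m<1$ at $h=0$ by Lemma 3. At $h=\infty$,

$$\Phi_m=2\,[I_m(1/T)/I_0(1/T)]^2,$$

which decreases with $T$. So a crossing at finite field exists exactly when $T<T_m^*$.

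By the implicit function theorem, the crossing field is continuous and strictly increasing in $T$. It starts from $h_m$. It diverges as $T\uparrow T_m^*$, since a finite limit would give a finite crossing at $T_m^*$. Its inverse is $T_m(h)$, which proves (a).

The same argument applies to $\Phi$, which equals $2e^{-\tau}$ at $z=0$, and gives the curve $\tau_c$. Statement (c) follows from $\Phi_m-\Phi=O(1/m)$ and Lemma 5.

Passing from $m$ to $m+1$ at fixed $h$ and $T$ multiplies $\mu$ and $\tau$ by $(1+1/m)^2$. At a solution of $\Phi_{m+1}=1$, Eq. (9) therefore gives

$$\Phi_m-\Phi_{m+1}=-D\Phi/m+o(1/m)>0 .$$

This proves (b).

At $\tau=0$, put $x=\sqrt{2\mu}$. Then $\nu=x/\pi$, $s(w)=\operatorname{sinc}xw$ and $q=x^2/3$. Solving Eq. (9) for $\Phi_m=1$ gives (d), with

$$c_*=\frac{2(1-\operatorname{sinc}^2x_*)}{\pi\,|d\Phi/dx|_{x=x_*}} . \tag{20}$$

To locate $x_*$, we use the alternating series

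$$A_1=\frac{x^2}{18}-\frac{11x^4}{2700}+\frac{61x^6}{529200}-\cdots .$$

Keep these three terms and omit $l\ge2$ in Eq. (8). By Eq. (16), the resulting error in $\rho$ is below $0.0018$ for $x\le1.54$. The truncated value of $\rho-\sqrt{1-s^2}$ is $+0.0021$ at $x=1.53$ and $-0.0035$ at $x=1.54$. Hence $1.53<x_*<1.54$. ∎

It follows that

$$1.17<\lim_{m\to\infty}m^2(1-h_m)<1.19,$$

whereas Eq. (2) predicts the limit $1$.

Theorem 2 also fixes the entanglement range $R$, the largest distance at which $C_m>0$. Restoring $J$,

$$R(h,0)=\frac{x_*}{\sqrt{2(1-h/h_c)}}+O(1)\quad(h\uparrow h_c),\qquad\max_hR(h,T)=\sqrt{\frac{J\ln2}T}+O(1)\quad(T\downarrow0).$$

## IV. CONCLUSION

We have proved that the ground state of the XX chain has a single critical entangled-field at every distance $m\ge2$. We have also found its large-distance asymptotics to two orders, which replaces Eq. (2).

For all large $m$, the entangled region lies below one strictly increasing curve in the field–temperature plane. These regions are nested and have a common scaling limit. The infinite-field temperature of Ref. [8] is thus a strict upper bound at every finite field, and the critical temperature has no maximum at $h_c$.

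The distance $m_0$ in Theorem 2 comes from a compactness argument and has not been computed. The positive-temperature statements are therefore not proved here for specified small distances such as $m=2,3,4$.

## References

[1] A. Osterloh, L. Amico, G. Falci, and R. Fazio, Nature **416**, 608 (2002).

[2] T. J. Osborne and M. A. Nielsen, Phys. Rev. A **66**, 032110 (2002).

[3] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[4] B.-Q. Jin and V. E. Korepin, Phys. Rev. A **69**, 062314 (2004).

[5] L. Amico, F. Baroni, A. Fubini, D. Patanè, V. Tognetti, and P. Verrucchi, Phys. Rev. A **74**, 022322 (2006).

[6] F. Baroni, A. Fubini, V. Tognetti, and P. Verrucchi, J. Phys. A **40**, 9845 (2007).

[7] S. O. Scalet, arXiv:2602.20694 (2026).

[8] N. Canosa and R. Rossignoli, Phys. Rev. A **75**, 032350 (2007); arXiv:0906.0801.

[9] F. Khastehdel Fumani, S. Nemati, S. Mahdavifar, and A. Darooneh, arXiv:1507.07384 (2015).

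[10] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[11] A. Lenard, J. Math. Phys. **7**, 1268 (1966).

[12] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[13] J. L. Hodges and E. L. Lehmann, Ann. Math. Statist. **27**, 324 (1956).
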